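\documentclass[12pt]{amsart}
\usepackage[hmargin=24mm,top=28mm,bottom=28mm,a4paper]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]

\newcommand{\NN}{\mathbb{N}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\II}{\mathbb{I}}
\newcommand{\ind}{\mathbf{1}}
\DeclareMathOperator{\lcm}{lcm}

\begin{document}
\title[Discrepancy over the $k$-free integers]{A short proof of unbounded discrepancy over the $k$-free integers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof that, for every $k\geq 2$, the restriction of a multiplicative function $g:\NN\to\{-1,1\}$ to the $k$-free integers has unbounded partial sums. This contains Aymone's squarefree and cubefree theorems. We use neither the logarithmic Elliott theorem, nor the Matom\"aki--Radziwi\l\l{} theorem, nor pretentious multiplicative functions. The only results quoted from number theory are the classical equidistribution theorems of Dirichlet and Vinogradov.
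\end{abstract}

\maketitle

\section{Introduction.}
Tao's solution \cite{taodiscrepancy} of the Erd\H{o}s discrepancy problem says that every $f:\NN\to\{-1,1\}$ satisfies
\begin{equation*}
\sup_{x,d}\bigg|\sum_{n\leq x}f(nd)\bigg|=\infty.
\end{equation*}
For completely multiplicative $f$, this means that the partial sums of $f$ are unbounded. That conclusion can fail once zero values are allowed, as Dirichlet characters show, and one may ask for which sets of zeros it survives.

Aymone \cite{aymone} proved that it survives for $f=\mu^2g$, where $g:\NN\to\{-1,1\}$ is multiplicative. Klurman, Mangerel, Pohoata and Ter\"av\"ainen \cite{kmpt} obtained the same theorem by another method. Aymone also treated the cubefree integers when $g$ is completely multiplicative, and indicated that his proof extends to the $k$-free integers for such $g$. He left open the case in which $k\geq3$ and $g$ is only multiplicative.

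We treat all of these cases by one argument. Write $\mu^{(k)}$ for the indicator of the $k$-free integers, so that $\mu^{(2)}=\mu^2$.

\begin{theorem}\label{thm main}
Let $k\geq2$ and let $g:\NN\to\{-1,1\}$ be multiplicative. Then the partial sums of $f=\mu^{(k)}g$ are unbounded.
\end{theorem}

The cases $k=2$ and $k=3$ contain Theorems 1.1 and 1.2 of \cite{aymone}.

Both earlier proofs begin by showing that a counterexample pretends to be a Dirichlet character $\chi$. This needs Tao's logarithmically averaged Elliott theorem \cite{taoelliott}, which rests on the entropy decrement argument, the circle method, and the short interval estimates of \cite{mr,mrt}. Aymone continues with Klurman's correlation formulae \cite{klurman}, the Euler product analysis of \cite{km}, and four cases according to the values of $f\chi$ at $2$ and $3$. The authors of \cite{kmpt} continue with their rotation trick, which reduces the problem to modified characters, and then bound the number of common zeros of $L(s,\chi)$ and $\zeta(2s)$.

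From these ingredients we keep only the entropy decrement argument, in a short form that is proved in full below. We never try to identify $f$. Instead we consider the measure $\sigma$ on $\RR/\ZZ$ whose Fourier coefficients are the correlations of $f$. If the partial sums are bounded, then $\sigma$ has little mass near $0$. Multiplicativity makes $\sigma$ invariant, on average, under multiplication by primes. These two facts force $\sigma$ to live on the rationals and to give little mass to large denominators. But the zeros of $f$ force $\sigma$ to give mass at least $1/(8p^k)$ to the denominators divisible by $p^k$, for each prime $p$, and this is too much.

At no extra cost, the argument gives a lower bound for the mean square in short intervals.

\begin{theorem}\label{thm short}
With $f$ as in Theorem \ref{thm main}, put
\begin{equation*}
\Lambda^*(H):=\limsup_{x\to\infty}\frac1x\sum_{n\leq x}\bigg|\sum_{j=1}^{H}f(n+j)\bigg|^2.
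\end{equation*}
Then $\sum_{H\geq1}\Lambda^*(H)H^{-1-1/k}=\infty$. In particular, $\Lambda^*(H)=\Omega(H^{1/k-\epsilon})$ for every $\epsilon>0$.
\end{theorem}

For $k=2,3$ the exponent $1/k$ is best possible, by the examples in \cite[Theorem 1.3]{aymone}. Since $x$ tends to infinity before $H$ does, Theorem \ref{thm short} does not settle the conjecture of \cite{aymone} that the partial sums are $\Omega(x^{1/(2k)-\epsilon})$.

The first two of our three lemmas are built from known ideas. The entropy decrement argument is Tao's \cite{taoelliott}. Tao and Ter\"av\"ainen \cite{tt} refined it to show that correlations are nearly invariant under dilation by most primes, and related identities appear in the work of Frantzikinakis and Host \cite{fh}. Lemmas \ref{lemma dilation} and \ref{lemma Lambda} are two-point variants of their results. From \cite{tt} we also take the use of generalized limits and the conditioning on residues modulo smaller primes. A version of the entropy argument that treats one prime at a time and ends with Pinsker's inequality appears in McNamara \cite{mcnamara}. Frantzikinakis \cite{frantzikinakis} has already used this circle of ideas to prove weighted discrepancy theorems without short interval estimates or a pretentious case. His structured weights are totally ergodic, which excludes $\mu^{(k)}$. Our contribution is the observation that the elementary Lemma \ref{lemma zeros}, set against Lemma \ref{lemma Lambda}, finishes the proof.

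\section{Proofs of the main results}

\subsection*{Notation}
Throughout, $f=\mu^{(k)}g$ is as in Theorem \ref{thm main}. The letters $p$ and $\ell$ denote primes, $\varphi$ is Euler's function, $\TT=\RR/\ZZ$, and $e(\theta)=e^{2\pi i\theta}$. The denominator of a rational point of $\TT$ is taken in lowest terms. The symbols $O$, $\ll$ and $\gg$ have their usual meanings, and $A=\Omega(B)$ is the negation of $A=o(B)$.

\subsection{Preliminaries}
Fix a non-principal ultrafilter $\mathcal U$ on $\NN$. Its only purpose is to make limits exist. For bounded $\psi:\NN\to\CC$, define
\begin{equation*}
\EE\,\psi(n):=\lim_{x\to\mathcal U}\frac1{\log x}\sum_{n\leq x}\frac{\psi(n)}{n}.
\end{equation*}
This is a positive linear functional. By partial summation, for real $\psi$ it lies between the lower and upper limits of $\frac1x\sum_{n\leq x}\psi(n)$. For each $m\in\NN$, a change of variable gives
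\begin{equation}\label{eq invariance}
\EE\,\psi(n+m)=\EE\,\psi(n),\qquad m\,\EE\,\ind_{m|n}\psi(n)=\EE\,\psi(mn),
\end{equation}
since in each identity the two underlying sums differ by $O_{m,\psi}(1)$.

Put $\PP(A)=\EE\,\ind_A(n)$. Finitely many functions of $n$, each with finitely many values, then have a joint distribution on a finite set, and we regard them as random variables. We use the basic properties of the Shannon entropy $\HH$, with natural logarithms: the chain rule, subadditivity, and the fact that conditioning does not increase entropy \cite[Chapter 2]{ct}. The mutual information $\II(X,Y)=\HH(Y)-\HH(Y\mid X)$ satisfies Pinsker's inequality \cite[Lemma 11.6.1]{ct}:
\begin{equation}\label{eq pinsker}
\sum_{u,v}\big|\PP(X=u,Y=v)-\PP(X=u)\PP(Y=v)\big|\leq\sqrt{2\,\II(X,Y)}.
\end{equation}

For $d\in\ZZ$ and $H\in\NN$, let
\begin{equation*}
S_d:=\EE\,f(n)f(n+|d|),\qquad \Lambda(H):=\EE\,\bigg|\sum_{j=1}^Hf(n+j)\bigg|^2=\sum_{i,j=1}^HS_{i-j}.
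\end{equation*}
The sequence $(S_d)$ is positive definite, because $\sum_{i,j}z_i\overline{z_j}S_{i-j}=\EE|\sum_jz_jf(n+j)|^2\geq0$ for all $z_1,\dots,z_H\in\CC$. By Herglotz's theorem \cite[Chapter I, \S7]{katznelson}, there is a finite positive measure $\sigma$ on $\TT$ such that
\begin{equation}\label{eq sigma}
S_d=\int_\TT e(d\theta)\,d\sigma(\theta)\qquad(d\in\ZZ).
\end{equation}
Let $\sigma_q$ be the total mass of the rational points with denominator $q$, and let $\sigma_{\mathrm{irr}}$ be the mass of the set of irrational points.

Finally, we state what we need about primes. Put $L(y)=\sum_{p\leq y}1/p$, so that $L(y)\to\infty$.

\begin{theorem}[Dirichlet, Vinogradov]\label{thm primes}
If $F:\TT\to\CC$ is continuous and $\theta\in\TT$, then
\begin{equation*}
\lim_{y\to\infty}\frac1{L(y)}\sum_{p\leq y}\frac{F(p\theta)}p=
\begin{cases}
\displaystyle\frac1{\varphi(q)}\sum_{\substack{1\leq b\leq q\\ \gcd(b,q)=1}}F(b/q),&\mbox{if $\theta$ has denominator $q$},\\[7mm]
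\displaystyle\int_0^1F(t)\,dt,&\mbox{if $\theta$ is irrational}.
\end{cases}
\end{equation*}
\end{theorem}

The first case is Dirichlet's theorem on primes in progressions, in Mertens' form \cite[\S4.3]{mv}. The second follows by partial summation from Vinogradov's theorem that $(p\theta)_p$ is equidistributed modulo $1$; see \cite[Chapters 13 and 21]{ik}. We need no rate of convergence and no uniformity in $\theta$.

\subsection{Proof of Theorem \ref{thm main}}
Multiplicativity enters only through the first lemma.

\begin{lemma}\label{lemma dilation}
For every $d\in\ZZ$ we have $\displaystyle\sum_p\frac{|S_{pd}-S_d|^2}{p}<\infty$.
\end{lemma}

\begin{proof}
We may assume that $d\geq1$. For $N,W\in\NN$, put
\begin{equation*}
X_N=(f(n+1),\dots,f(n+N)),\qquad Y_W=n\bmod W,\qquad \eta(N,W)=\frac{\HH(X_N\mid Y_W)}{N}.
\end{equation*}
Then $Y_W$ is uniformly distributed and $0\leq\eta(N,W)\leq\log3$. Knowing $n\bmod W$ is the same as knowing $(n+N)\bmod W$. So, by translation invariance, the two halves of $X_{2N}$ have the same entropy given $Y_W$, and subadditivity yields
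\begin{equation}\label{eq doubling}
\eta(2N,W)\leq\eta(N,W).
\end{equation}
If $p\nmid W$, then $Y_p$ and $Y_W$ are independent, and knowing both is the same as knowing $Y_{pW}$. Hence, by the chain rule,
\begin{equation}\label{eq decrement}
\eta(N,W)-\eta(N,pW)=\frac{\HH(Y_p\mid Y_W)-\HH(Y_p\mid X_N,Y_W)}N\geq\frac{\II(X_N,Y_p)}N.
\end{equation}

Let $W_p=\prod_{\ell<p}\ell$, let $N_p$ be the least power of $2$ with $N_p\geq(d+1)p$, and put $I_p=\II(X_{N_p},Y_p)$. If $p'$ is the prime after $p$, then $W_{p'}=pW_p$, so \eqref{eq doubling} and \eqref{eq decrement} give
\begin{equation*}
\frac{I_p}{N_p}\leq\eta(N_p,W_p)-\eta(N_{p'},W_{p'}).
\end{equation*}
The right side telescopes. Since $N_p<2(d+1)p$, we obtain
\begin{equation}\label{eq information}
\sum_p\frac{I_p}{p}\leq2(d+1)\log3.
\end{equation}

For $u\in\{-1,0,1\}^{N_p}$ and $v\in\ZZ/p\ZZ$, define $\Phi(u,v)=u_ju_{j+pd}$, where $j\in\{1,\dots,p\}$ is determined by $v+j\equiv0\pmod p$. Under the product of the distributions of $X_{N_p}$ and $Y_p$, the mean of $\Phi$ is
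\begin{equation*}
\frac1p\sum_{j=1}^p\EE\,f(n+j)f(n+j+pd)=S_{pd}.
\end{equation*}
Under their joint distribution, by \eqref{eq invariance}, the mean is
\begin{align*}
\sum_{j=1}^p\EE\,\ind_{p|n+j}f(n+j)f(n+j+pd)&=p\,\EE\,\ind_{p|n}f(n)f(n+pd)\\
&=\EE\,f(pn)f(p(n+d)).
\end{align*}
This is within $4/p$ of $S_d$. Indeed, $f(p)^2=1$, so $f(pn)f(p(n+d))=f(n)f(n+d)$ unless $p\mid n(n+d)$, an event of probability at most $2/p$. As $|\Phi|\leq1$, inequality \eqref{eq pinsker} gives
\begin{equation*}
|S_{pd}-S_d|\leq\sqrt{2I_p}+\frac4p,
\end{equation*}
and the lemma follows from \eqref{eq information}.
\end{proof}

\begin{lemma}\label{lemma Lambda}
For every $H\in\NN$,
\begin{equation*}
\Lambda(H)\geq H\sigma_{\mathrm{irr}}+\frac{4H^2}{\pi^2}\sum_{q\geq2H}\frac{\sigma_q}{q}.
\end{equation*}
\end{lemma}

\begin{proof}
By Lemma \ref{lemma dilation} and the Cauchy--Schwarz inequality, for each $d$,
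\begin{equation*}
\frac1{L(y)}\sum_{p\leq y}\frac{S_{pd}}p=S_d+O\big(L(y)^{-1/2}\big),
\end{equation*}
with an implied constant independent of $y$. Put $F(\theta)=|\sum_{j=1}^He(j\theta)|^2$. Taking $d=i-j$, summing over $1\leq i,j\leq H$ and using \eqref{eq sigma}, we find that
\begin{equation*}
\Lambda(H)=\lim_{y\to\infty}\int_\TT\frac1{L(y)}\sum_{p\leq y}\frac{F(p\theta)}p\,d\sigma(\theta).
\end{equation*}
We have $0\leq F\leq H^2$ and $\int_0^1F(t)\,dt=H$. Thus, by Theorem \ref{thm primes} and bounded convergence,
\begin{equation*}
\Lambda(H)=H\sigma_{\mathrm{irr}}+\sum_{q\geq1}\frac{\sigma_q}{\varphi(q)}\sum_{\substack{1\leq b\leq q\\ \gcd(b,q)=1}}F(b/q).
\end{equation*}
In the double sum keep only the terms with $b=1$ and $q\geq2H$. For these, $\varphi(q)\leq q$ and
\begin{equation*}
F(1/q)=\bigg(\frac{\sin(\pi H/q)}{\sin(\pi/q)}\bigg)^2\geq\bigg(\frac{2H/q}{\pi/q}\bigg)^2=\frac{4H^2}{\pi^2}.\qedhere
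\end{equation*}
\end{proof}

The last lemma uses only that $|f|=\mu^{(k)}$.

\begin{lemma}\label{lemma zeros}
If $\sigma_{\mathrm{irr}}=0$, then for every prime $p$,
\begin{equation*}
\sum_{q:\ p^k|q}\sigma_q\geq\frac1{8p^k}.
\end{equation*}
\end{lemma}

\begin{proof}
Let $M\in\NN$ and $Q=\lcm\{q\leq M:p^k\nmid q\}$, so that $p^k\nmid Q$. Consider the integers $n\leq x$ with $n\equiv-Q\pmod{p^k}$. None is divisible by $p^k$, and for each prime $\ell\neq p$ at most $x/(p\ell)^k+1$ of them are divisible by $\ell^k$. Only primes $\ell\leq\sqrt x$ can occur, and
\begin{equation*}
\sum_\ell\frac1{\ell^{k}}\leq\frac14+\sum_{m\geq1}\frac1{(2m+1)^2}=\frac{\pi^2}8-\frac34<\frac12.
\end{equation*}
Hence at least $x/(2p^k)-O(\sqrt x)$ of these integers are $k$-free. Each $k$-free one has $|f(n)|=1$ and $f(n+Q)=0$. Therefore
\begin{equation*}
\frac1{2p^k}\leq\EE\,|f(n+Q)-f(n)|^2=\int_\TT|e(Q\theta)-1|^2\,d\sigma(\theta)\leq4\sum_{q:\ p^k|q}\sigma_q+4\sum_{q>M}\sigma_q,
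\end{equation*}
because the integrand is at most $4$ and vanishes when the denominator of $\theta$ divides $Q$. Since $\sigma$ is finite, the last sum tends to $0$ as $M\to\infty$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm main}]
Bounded partial sums would give $\Lambda(H)=O(1)$, so it is enough to prove that
\begin{equation}\label{eq divergence}
\sum_{H\geq1}\frac{\Lambda(H)}{H^{1+1/k}}=\infty.
\end{equation}
Suppose that this series converges. Divide the inequality of Lemma \ref{lemma Lambda} by $H^{1+1/k}$ and sum over $H$. Since $\sum_HH^{-1/k}=\infty$, and $\sum_{H\leq q/2}H^{1-1/k}\gg q^{2-1/k}$ for $q\geq2$, we obtain
\begin{equation*}
\sigma_{\mathrm{irr}}=0\qquad\mbox{and}\qquad\sum_{q\geq2}q^{1-1/k}\sigma_q<\infty.
\end{equation*}
A product of numbers that are all at least $2$ is at least their sum, so
\begin{equation*}
q^{1-1/k}\geq\prod_{p:\ p^k|q}p^{k-1}\geq\sum_{p:\ p^k|q}p^{k-1}.
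\end{equation*}
Lemma \ref{lemma zeros} now gives
\begin{equation*}
\sum_{q\geq2}q^{1-1/k}\sigma_q\geq\sum_pp^{k-1}\sum_{q:\ p^k|q}\sigma_q\geq\sum_p\frac1{8p}=\infty,
\end{equation*}
a contradiction.
\end{proof}

\subsection{Proof of Theorem \ref{thm short}}
\begin{proof}
The mean $\EE$ is at most the upper limit of the ordinary averages, so $\Lambda(H)\leq\Lambda^*(H)$, and the series diverges by \eqref{eq divergence}. A bound $\Lambda^*(H)\ll H^{1/k-\epsilon}$ would make it converge.
\end{proof}

\end{document}
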